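\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hb}{\overline H}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\acts}{\circlearrowright}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pt}{pt}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{noTitle}[equation]{}

\begin{document}

\title{The Integral Equivariant Cohomology\\ of Complexity $k$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and Kessler described the rational equivariant cohomology of a complexity one space by equations on its fixed point set. We extend their equations to integer coefficients and to Hamiltonian torus actions of any complexity $k$. Stabilizers may be disconnected, and our one hypothesis, which concerns torsion, always holds when $k\le2$. Beyond the fixed point data, the equations depend only on rational classes of degree at most $k$, and this bound is sharp. We make them explicit in complexities one and two. As an application, the fixed point data of a Hamiltonian circle action on a simply connected six-manifold with generic symplectic class determine its diffeomorphism type.
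\end{abstract}

\maketitle

\section{Introduction}

Let a torus $T=(S^1)^r$, $r\geq 1$, act effectively on a closed connected symplectic manifold $(M,\omega)$ of dimension $2n$. Suppose that there is a {\bf momentum map} $\Phi\colon M\to\mathfrak t^*$, so that $d\langle\Phi,\xi\rangle=-\iota(\xi_M)\omega$ for all $\xi\in\mathfrak t$. We then call $M$ a {\bf Hamiltonian $T$-space} of {\bf complexity} $k=n-r$. By work of Kirwan \cite{Ki}, the rational equivariant cohomology of $M$ embeds in that of the fixed point set $M^T$. To compute the ring, one needs equations for the image.

Holm and Kessler found these equations in complexity one, with rational coefficients \cite[Theorem 1.1(C) and Corollary 6.3(C)]{HK1}, following Goldin and Holm's treatment of isolated fixed points \cite{GH}. For $S^1\acts M^4$ there are three conditions: the terms of degree zero agree, the terms of degree one agree, and the Atiyah--Bott/Berline--Vergne (ABBV) localization sum is a polynomial.

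Less is known over the integers. In dimension four, Holm and Kessler later presented the even part of the ring by generators and relations \cite{HK2}. Goertsches and Solomadin give a presentation for Hamiltonian GKM$_4$ actions with connected stabilizers \cite{GS}. For disconnected stabilizers, Zoller \cite{Z} computes the integral ring recursively, taking as input the integral equivariant cohomology of submanifolds of the one-skeleton. This is explicit when these submanifolds are two-spheres. For a circle action, however, the one-skeleton is all of $M$.

Our first main result extends the three conditions of Holm and Kessler to integer coefficients and to every complexity. Let $\Lambda$ be the weight lattice and $R=H^*_T(\pt;\Z)=\Sym(\Lambda)$. Write $\Hb^*$ for integral cohomology modulo torsion. For a closed invariant symplectic submanifold $N\subset M$, set
$$
B(N)=\Hb^*(N^T)\otimes R,\qquad A(N)=\operatorname{image}\big(H_T^*(N;\Z)\to B(N)\big).
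$$
For $\alpha\in B(N)$, let $\alpha_F$ be its part on a fixed component $F$, and let $\alpha^{[j]}$ be its part in $\Hb^j(N^T)\otimes R$. The {\bf localization sum} of $\alpha$ is the rational function
$$
L_N(\alpha)=\sum_{F\subset N^T}\int_F\frac{\alpha_F}{e_T(\nu(F\subset N))}.
$$
A {\bf modulus} is an element $f\in R$ that is either a primitive weight or a prime power. Let $K_f\subset T$ be the kernel of $f$ in the first case and $\{t: t^f=1\}$ in the second. An {\bf $f$-piece} is a connected component of $M^{K_f}$ on which $T$ acts non-trivially. We assume:
\begin{itemize}
\item[$(*)$] if a fixed component has torsion in its integral cohomology, then its normal weights are primitive.
\end{itemize}
This is automatic if $k\le 2$ or if the fixed points are isolated. Under $(*)$, the ring $A(M)$ is $H_T^*(M;\Z)$ modulo torsion. It is $H_T^*(M;\Z)$ itself when $H^*(M^T;\Z)$ is torsion free.

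\begin{Theorem}\label{thm:main}
Let $M$ be a Hamiltonian $T$-space of complexity $k$ that satisfies $(*)$.
\begin{enumerate}
\item[(A)] A class $\alpha\in B(M)$ lies in $A(M)$ if and only if, for every modulus $f$ and every $f$-piece $N$,
\begin{enumerate}
\item[(0)] the polynomials $\alpha_F^{[0]}$, for $F\subset N$, are congruent to each other modulo $f$;
\item[(1)] $\alpha^{[1]}|_{N^T}$ is congruent modulo $f$ to the restriction of an element of $H^1(N;\Z)\otimes R$; and
\item[(2)] $L_N(\alpha\beta)\in R$ for every $\beta\in A(N)$ of degree at most $\dim N-4$.
\end{enumerate}
\item[(B)] If $f$ is a prime power, then $\dim N\le 2k$. If $f$ is a weight, then $\dim N\le 2k+2$, and it suffices to impose \textup{(0)--(2)} with $R\otimes\Q$ in place of $R$.
\item[(C)] For every $k\ge1$, Part \textup{(A)} becomes false if the bound $\dim N-4$ is lowered.
\end{enumerate}
\end{Theorem}

When $k=1$, the only test class is $\beta=1$. The integral ring of a complexity one space of any dimension is then cut out by the rational equations and one congruence for each isotropy sphere with non-primitive weight (Corollary~\ref{cor:one}).

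For larger $k$, condition (2) involves other global classes. Our second main result says how many of these must be known in advance. The {\bf fixed point data} record the cohomology rings of the fixed components, their weights and Chern classes, and which of them lie in a common component of $M^H$, for each closed subgroup $H$; see \S\ref{data}. A component $N$ of some $M^H$ has {\bf rank one} if the quotient of $T$ acting effectively on it is a circle. In that case, $V^j(N)$ denotes the image of $H^j_{S^1}(N;\Q)$ in $H^j_{S^1}(N^{S^1};\Q)$.

\begin{Theorem}\label{thm:low}
Let $M$ and $M'$ be Hamiltonian $T$-spaces of complexity $k$ that satisfy $(*)$, and let $\theta$ be an isomorphism of their fixed point data. Suppose that
$$
\theta\big(V^j(N)\big)=V^j(N')\qquad\text{for all $N$ of rank one and all } 1\le j<\tfrac12\dim N,
$$
where $N'\subset M'$ corresponds to $N$. Then $\theta(A(M))=A(M')$. If the hypothesis holds for even $j$, then the conclusion holds in even degrees. Only degrees $j\le k$ occur in the hypothesis, and for every $k\geq1$ the degree $j=k$ cannot be omitted.
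\end{Theorem}

The classes of degree two can usually be recovered from the symplectic form. Call $\omega$ {\bf generic} if no non-zero class in $H_2(M;\Q)$ has area zero. This excludes countably many hyperplanes in $H^2(M;\R)$. Let $\widehat\omega$ be the tuple with $\widehat\omega_F=[\omega|_F]-\Phi(F)$, where $\Phi(F)\in\mathfrak t^*=\Lambda\otimes\R$.

\begin{Theorem}\label{thm:six}
Let $M$ be a six-dimensional Hamiltonian $S^1$-space with $\omega$ generic.
\begin{enumerate}
\item[(A)] A homogeneous class $\alpha\in B(M)$ lies in $A(M)$ if and only if it satisfies \textup{(0)--(2)} for the prime power moduli, where only $\beta=1$ occurs, together with the following condition:
$$
\begin{array}{ll}
\alpha\text{ is the restriction of a class in }H^*(M;\Z) & \text{if }\deg\alpha\le1,\\
L_M(\alpha)=L_M(\alpha\,\widehat\omega)=0 & \text{if }\deg\alpha=2,\\
L_M(\alpha\beta)=0\text{ for all }\beta\in H^1(M;\Z) & \text{if }\deg\alpha=3,\\
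L_M(\alpha)=0 & \text{if }\deg\alpha=4.
\end{array}
$$
\item[(B)] Let $M'$ be another Hamiltonian $S^1$-space, and let $\theta$ be an isomorphism of fixed point data that preserves the values $\Phi(F)$ and the classes $[\omega|_F]$. Then $\theta$ identifies the even parts of $A(M)$ and $A(M')$. If $M$ and $M'$ are simply connected, then they are diffeomorphic.
\end{enumerate}
\end{Theorem}

Fixed point data in dimension six have been studied for semi-free circle actions, for example in \cite{Li2,KW}. Theorem~\ref{thm:six} allows arbitrary weights and arbitrary fixed components. Corollary~\ref{cor:data} is the analogue of Part (B) for all Hamiltonian $T^2$-actions in dimension six, with no condition on $\omega$. For GKM actions with connected stabilizers, that analogue is due to Goertsches, Konstantis and Zoller \cite{GKZ}.

The proof of Theorem~\ref{thm:main} follows the Morse theoretic induction of Tolman and Weitsman \cite{TW}, one prime of $R$ at a time. Codimension one subtori and $p$-tori enter as they do in the integral form of the Chang--Skjelbred lemma \cite{CS}, \cite[Theorem 7.3.4]{AF}. The idea of testing against Morse theoretic classes with ABBV is Pabiniak's \cite{P}; she works over $\Q$, with isolated fixed points and test classes of all degrees below $\dim N$. The induction in Theorem~\ref{thm:low} is modeled on Zoller's recursion. The new points are that congruences modulo prime powers replace the test classes of the highest degrees, the resulting sharp degree bounds, and the use of a generic symplectic class as a single test class.

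\section{Isotropy submanifolds of Hamiltonian $T$-spaces}

An {\bf isotropy submanifold} is a component $N$ of $M^H$ for a closed subgroup $H\subset T$. It is a closed invariant symplectic submanifold. It contains a fixed point, and it contains every fixed component that it meets. Fix an invariant compatible almost complex structure. The normal bundle of a fixed component then splits into {\bf weight bundles},
$$\nu(F\subset M)=\bigoplus_{w\neq0} E_{F,w},$$
and $\nu(F\subset N)$ is the sum of those $E_{F,w}$ for which $w$ is trivial on $H$.

Let $T_N$ be the quotient of $T$ that acts effectively on $N$. An element of $T$ acts trivially on $N$ as soon as it acts trivially on the tangent space at one fixed point. So the weight lattice $\Lambda_N\subset\Lambda$ of $T_N$ is generated by the weights of $\nu(F\subset N)$, for any $F\subset N$. Condition $(*)$ passes from $T\acts M$ to $T_N\acts N$.

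A weight is trivial on $K_f$ exactly when $f$ divides it in $R$. Hence, for an $f$-piece $N$,
\begin{equation}\label{eq:piece}
\nu(F\subset N)=\bigoplus_{f\mid w}E_{F,w}\qquad\text{and}\qquad\Lambda_N\subset fR.
\end{equation}
If $f$ is a weight, then $N$ has rank one. Every isotropy submanifold of rank one lies in a piece of this kind.

\begin{Lemma}\label{le:dim}
Let $M$ be a Hamiltonian $T$-space of complexity $k$.
\begin{enumerate}
\item[(a)] An $f$-piece has dimension at most $2k+2$ if $f$ is a weight, and at most $2k$ if $f$ is a prime power.
\item[(b)] A fixed component $F$ has dimension at most $2k$. If equality holds, then its normal weights form a basis of $\Lambda$, and $F$ is the minimum of $\langle\Phi,\xi\rangle$ for all $\xi$ in a non-empty open cone.
\item[(c)] If $k\le2$, then $(*)$ holds. If also $H_1(M;\Z)$ is torsion free, then so is $H^*(M^T;\Z)$.
\end{enumerate}
\end{Lemma}

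\begin{proof}
The $n$ weights at a fixed point, counted with multiplicity and including zeros, generate $\Lambda$. They therefore generate $\Lambda/\Z\lambda\cong\Z^{r-1}$ for a primitive weight $\lambda$, and $\Lambda/p\Lambda$ for a prime $p$. So at least $r-1$ of them are not divisible by $\lambda$, and at least $r$ are not divisible by $p$. This proves (a).

Similarly, at least $r$ weights are non-zero, and if there are exactly $r$, they form a basis. When $\xi$ is positive on this basis, $F$ is a local minimum of $\langle\Phi,\xi\rangle$, hence the global minimum \cite{At}. This proves (b).

A component $F$ with torsion has dimension at least four, so (b) applies to it when $k\le2$. This gives $(*)$. By Li's theorem \cite{Li1}, the minimum of a Hamiltonian circle action has the same fundamental group as $M$, so $H_1(F;\Z)\cong H_1(M;\Z)$. Finally, a closed oriented four-manifold with torsion free $H_1$ has torsion free cohomology.
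\end{proof}

\begin{noTitle}\label{data}
{\bf Fixed point data.}
An {\bf isomorphism of fixed point data} $\theta$ from $M$ to $M'$ is a bijection $F\mapsto F'$ of fixed components, together with graded ring isomorphisms $\Hb^*(F)\to\Hb^*(F')$, subject to two requirements.
\begin{itemize}
\item It preserves integration over $F$, the Chern classes of $F$, and the rank and Chern classes of every $E_{F,w}$.
\item For every closed subgroup $H$, two fixed components lie in the same component of $M^H$ if and only if their images lie in the same component of $(M')^H$.
\end{itemize}
Such a $\theta$ gives an isomorphism of $R$-algebras $B(M)\to B(M')$. It matches the restrictions of the equivariant Chern classes of $M$ and $M'$, since on $F$ these are universal expressions in the data.

The component of $M^H$ through $F$ depends only on which weights at $F$ are trivial on $H$, because $H$ may be replaced by their common kernel. So $\theta$ also gives a bijection $N\mapsto N'$ of isotropy submanifolds, which preserves $\dim N$, $T_N$ and $L_N$. It restricts to an isomorphism of the fixed point data of $T_N\acts N$ and $T_N\acts N'$.
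\end{noTitle}

\section{Equivariant cohomology}

The material in this section is standard; compare \cite{Ki,TW,FP,HK1,Z}. We include proofs of the integral statements in order to have them under hypothesis $(*)$, which is in force from now on.

We take $S^1=\R/\Z$ and identify a weight with the equivariant first Chern class of the corresponding representation. With these conventions, $\widehat\omega$ is the restriction to $M^T$ of an equivariant extension of $[\omega]$. If $E=E_{F,w}$ has rank $\rho$, then
\begin{equation}\label{eq:euler}
e_T(E)=w^\rho+c_1(E)w^{\rho-1}+\dots+c_\rho(E)\ \in\ H^*_T(F;\Z)=H^*(F;\Z)\otimes R.
\end{equation}
All terms but the first are nilpotent, so $e_T(E)$ becomes invertible once $w$ is inverted. Moreover, multiplication by $w$ is injective on $H^*(F;\Z)\otimes R$: by $(*)$, either this module is free, or $w$ belongs to a system of polynomial generators of $R$. Looking at the term of lowest degree in $H^*(F;\Z)$, we see that $e_T(E)$ is not a zero divisor.

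\begin{Theorem}[Atiyah--Bott \cite{AB}, Berline--Vergne \cite{BV}]\label{thm:abbv}
For $a\in H_T^*(N;\Z)$, the sum $L_N(a|_{N^T})$ equals the equivariant pushforward of $a$ to a point. In particular, $L_N(A(N))\subset R$.
\end{Theorem}

The map $L_N$ is $R$-linear, lowers degrees by $\dim N$, and vanishes in odd degrees.

Choose $\xi\in\mathfrak t$ generating a dense subgroup of $T$, and set $\varphi=\langle\Phi,\xi\rangle$. On each isotropy submanifold $N$, this is a Morse--Bott function with critical set $N^T$. Call a weight $w$ {\bf positive} or {\bf negative} according to the sign of $\langle w,\xi\rangle$. This splits $\nu(F\subset N)$ into the positive and negative normal bundles of $\varphi$. Let $d^\pm_{F,N}$ be their complex ranks and $e^\pm_{F,N}$ their equivariant Euler classes.

\begin{Proposition}\label{prop:morse}
Let $N$ be an isotropy submanifold. With integer coefficients, the following hold.
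\begin{enumerate}
\item[(a)] For $F\subset N$ and $y\in H^j_T(F)$, there are classes $\tau_F^\pm(y)\in H_T^*(N)$ of degrees $j+2d^\pm_{F,N}$ that restrict to $y\,e^\pm_{F,N}$ on $F$. On any other fixed component $G$, the class $\tau_F^-(y)$ vanishes if $\varphi(G)\le\varphi(F)$, and $\tau_F^+(y)$ vanishes if $\varphi(G)\ge\varphi(F)$.
\item[(b)] The module $H_T^*(N)$ injects into $H_T^*(N^T)$. It has a finite filtration with quotients $H^{*-2d^-_{F,N}}(F)\otimes R$, one for each $F\subset N$.
\item[(c)] The natural map $H_T^*(N)/\Lambda H_T^*(N)\to H^*(N)$ is an isomorphism. In particular, $H^1_T(N)=H^1(N)$.
\item[(d)] The minimum $F_0$ of $\varphi|_N$ is the only fixed component with $d^-_{F,N}=0$, and restriction $H^1(N)\to H^1(F_0)$ is an isomorphism.
\item[(e)] The $R$-module $H_T^*(N)$ is generated by the image of $H^*_{T_N}(N)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $N_-$ and $N_+$ be the sublevel sets just below and just above a critical value $c$. Excision and the Thom isomorphism give
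$$
H_T^*(N_+,N_-)\cong\bigoplus_{\varphi(F)=c}H_T^{*-2d^-_{F,N}}(F).
$$
Restriction to the fixed components at level $c$ multiplies the summands by the classes $e^-_{F,N}$, so it is injective. The sequence of the pair therefore breaks up into short exact sequences
$$0\to H_T^*(N_+,N_-)\to H_T^*(N_+)\to H_T^*(N_-)\to0.$$
Induction on $c$ gives (b) and the classes $\tau^-_F(y)$. The same argument for $-\varphi$ gives $\tau_F^+(y)$.

A basis $u_1,\dots,u_r$ of $\Lambda$ is a regular sequence on each quotient in (b), hence on $H_T^*(N)$. Put $T_i=\ker u_1\cap\dots\cap\ker u_i$. The Gysin sequences of the circle bundles $N\times_{T_i}ET\to N\times_{T_{i-1}}ET$ show successively that $H^*_{T_i}(N)=H_T^*(N)/(u_1,\dots,u_i)$. This proves (c).

Part (d) is (b) and (c) in degrees zero and one. Part (c) for $T_N$ shows that $H^*_{T_N}(N)\to H^*(N)$ is onto. Part (c) for $T$ and induction on the degree then give (e).
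\end{proof}

We write $A_\eff(N)$ for the image of $H^*_{T_N}(N;\Z)$ in $B(N)$. Thus $A(N)=R\cdot A_\eff(N)$. If $N$ has rank one, then $V^j(N)$ is the degree $j$ part of $A_\eff(N)\otimes\Q$.

\section{Formulas for localization sums}

We say that a class {\bf vanishes below} $F$ if it is zero on every fixed component $G$ with $\varphi(G)<\varphi(F)$. For such a class, localization sums detect divisibility by the negative Euler class.

\begin{Lemma}\label{le:test}
Let $F$ be a fixed component of an isotropy submanifold $N$, and let $R'$ be a ring between $R$ and its field of fractions. Suppose that $\alpha\in B(N)\otimes\Q$ vanishes below $F$, and that $L_N(\alpha\beta)\in R'$ for all $\beta\in A(N)$ of degree $\dim N-2d^-_{F,N}-i$. Then
$$\big(\alpha_F/e^-_{F,N}\big)^{[i]}\in\Hb^i(F)\otimes R'.$$
\end{Lemma}

\begin{proof}
Let $y\in H^{\dim F-i}(F;\Z)$. The class $\beta=\tau^+_F(y)$ has degree
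$$\dim F-i+2d^+_{F,N}=\dim N-2d^-_{F,N}-i.$$
The product $\alpha\beta$ vanishes on every fixed component other than $F$. Hence
$$
L_N(\alpha\beta)=\int_F\frac{\alpha_F\,y\,e^+_{F,N}}{e^-_{F,N}\,e^+_{F,N}}=\int_F\big(\alpha_F/e^-_{F,N}\big)^{[i]}\,y .
$$
This lies in $R'$ for every $y$, and the Poincar\'e pairing on $\Hb^*(F)$ is unimodular.
\end{proof}

\begin{Lemma}\label{le:crit}
Let $S$ be a subgroup of $B(M)$ containing $A(M)$. Suppose that $\alpha_F/e^-_{F,M}$ lies in $\Hb^*(F)\otimes R$ whenever $\alpha\in S$ vanishes below a fixed component $F$. Then $S=A(M)$. The same statement holds with rational coefficients.
\end{Lemma}

\begin{proof}
List the fixed components in non-decreasing order of $\varphi$. Let $F$ be the first one on which a given $\alpha\in S$ is non-zero. Lift $\alpha_F/e^-_{F,M}$ to $y\in H_T^*(F;\Z)$, and subtract from $\alpha$ the restriction of $\tau^-_F(y)$, defined degree by degree. The result lies in $S$ and vanishes on $F$ and on all earlier components. After finitely many steps we reach zero.
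\end{proof}

In rank one, these two lemmas recover the high degrees from the low ones. This is a form of Poincar\'e duality; compare \cite{P} for isolated fixed points.

\begin{Lemma}\label{le:dual}
Let $N$ have rank one and dimension $2m$. For every $j$,
$$
V^j(N)=\big\{\alpha\in H^j_{S^1}(N^{S^1};\Q)\ :\ L_N(\alpha\beta)=0\text{ for all }\beta\in V^{2m-2-j}(N)\big\}.
$$
\end{Lemma}

\begin{proof}
We work with the circle $T_N$ and a generator $u$ of $\Lambda_N$. The sums in the statement have degree $-2$, so they vanish for $\alpha\in V^j(N)$ by Theorem~\ref{thm:abbv}.

Conversely, let $\alpha$ belong to the right-hand side, and let $\beta\in V^i(N)$. If $i+j$ is odd, then $L_N(\alpha\beta)=0$. Otherwise $L_N(\alpha\beta)$ is a rational multiple of $u^{(i+j)/2-m}$. This is a polynomial if $i+j\ge 2m$. If $i+j\le 2m-2$, then $u^s\beta\in V^{2m-2-j}(N)$ for some $s\ge0$, so the sum is zero. Thus $\alpha$ lies in
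$$S=\{\alpha' : L_N(\alpha'\beta)\in\Q[u]\text{ for all }\beta\in V^*(N)\}.$$
This group contains $V^*(N)$, and equals it by Lemmas~\ref{le:test} and \ref{le:crit} applied to $T_N\acts N$.
\end{proof}

\section{The integral equivariant cohomology of a Hamiltonian $T$-space: Proof of Theorem~\ref{thm:main}}

\subsection*{Proof of Parts (A) and (B) of Theorem~\ref{thm:main}}
The dimension bounds are Lemma~\ref{le:dim}(a).

We first show that the conditions are necessary. Condition (2) holds on $A(M)$ by Theorem~\ref{thm:abbv}. For a given $f$-piece $N$, conditions (0) and (1) define an $R$-submodule of $B(N)$. By Proposition~\ref{prop:morse}(e), it is enough to check them when $\alpha$ is the restriction of a class $a\in H^s_{T_N}(N;\Z)$.

For such a class, $\alpha^{[j]}=0$ if $j>s$. If $j<s$, the coefficients of $\alpha^{[j]}$ are elements of positive degree in $\Sym(\Lambda_N)$, so they are divisible by $f$, by \eqref{eq:piece}. If $j=s$, then $\alpha^{[j]}$ is the restriction of the image of $a$ in $H^j(N;\Z)$. In every case, $\alpha^{[j]}$ is congruent modulo $f$ to the restriction of an element of $H^j(N;\Z)\otimes R$. For $j=1$ this is (1). For $j=0$ it is (0), because $N$ is connected.

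We now show that the conditions suffice, even in the weaker form of Part (B). Let $S\subset B(M)$ consist of the classes that satisfy (0)--(2) over $R$ when $f$ is a prime power, and over $R\otimes\Q$ when $f$ is a weight. We have seen that $A(M)\subset S$. Suppose that $\alpha\in S$ vanishes below $F$. By Lemma~\ref{le:crit}, we must show that $\alpha_F/e^-_{F,M}\in\Hb^*(F)\otimes R$.

The group $\Hb^*(F)$ is free, and the unique factorization domain $R$ is the intersection of its localizations $R_{(q)}$ at prime elements. So it is enough to prove, for each prime element $q\in R$, that
\begin{equation}\label{eq:goal}
\alpha_F/e^-_{F,M}\in\Hb^*(F)\otimes R_{(q)}.
\end{equation}
If $q$ divides no negative weight at $F$, this follows from \eqref{eq:euler}. Otherwise $q$ is, up to sign, a prime number or a primitive weight, so we may take it to be a modulus. In the second case, $R\otimes\Q\subset R_{(q)}$.

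Let $N$ be the $q$-piece through $F$, and put
$$d=d^-_{F,N}\ge1,\qquad\gamma=\alpha_F/e^-_{F,N}.$$
By \eqref{eq:piece} and \eqref{eq:euler}, the classes $e^-_{F,M}$ and $e^-_{F,N}$ differ by a unit of $\Hb^*(F)\otimes R_{(q)}$. So \eqref{eq:goal} is equivalent to $\gamma\in\Hb^*(F)\otimes R_{(q)}$. Condition (2) and Lemma~\ref{le:test} give
$$\gamma^{[i]}\in\Hb^i(F)\otimes R_{(q)}\qquad\text{whenever } 2d+i\ge4.$$

The remaining cases are $d=1$ and $i\in\{0,1\}$. Here $e^-_{F,N}=w+c$, with $w$ a negative weight and $c\in\Hb^2(F)$. Consequently
$$\gamma^{[0]}=\alpha_F^{[0]}/w\qquad\text{and}\qquad\gamma^{[1]}=\alpha_F^{[1]}/w.$$
Let $f$ be the highest power of $q$ that divides $w$. If $q$ is a weight, then $f=q$. So $f$ is always a modulus, and $w/f$ is a unit of $R_{(q)}$. Let $P$ be the $f$-piece through $F$, and let $F_0$ be the minimum of $\varphi|_P$. The negative weight $w$ occurs in $\nu(F\subset P)$. Hence $\varphi(F_0)<\varphi(F)$, and so $\alpha_{F_0}=0$.

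Condition (0) on $P$ now says that $f$ divides $\alpha_F^{[0]}$. Condition (1) provides a class $h$ on $P$, of degree one with polynomial coefficients, whose restriction is congruent to $\alpha^{[1]}$ modulo $f$. In particular, $h|_{F_0}$ is divisible by $f$. By Proposition~\ref{prop:morse}(d), $h$ itself is divisible by $f$, and therefore so is $\alpha_F^{[1]}$. Thus $\gamma^{[0]}$ and $\gamma^{[1]}$ have coefficients in $R_{(q)}$, which proves \eqref{eq:goal}. \qed

\begin{noTitle}\label{spheres}
{\bf Products of spheres.}
Let $T$ act on $M=(S^2)^n$, rotating the $i$th factor with weight $w_i\neq0$. Let $x_i$ be the function on $M^T$ that is $1$ when the $i$th coordinate is the pole with weight $w_i$, and $0$ otherwise. The products $x_I=\prod_{i\in I}x_i$ form an $R$-basis of $B(M)$. The equivariant Thom class of that pole restricts to $w_ix_i$. By the Leray--Hirsch theorem, the classes
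$$\Big(\prod_{i\in I}w_i\Big)\,x_I,\qquad I\subset\{1,\dots,n\},$$
form an $R$-basis of $A(M)$. If $|I|<n$, then $L_M(x_I)=0$, because the terms cancel in pairs.
\end{noTitle}

\subsection*{Proof of Part (C) of Theorem~\ref{thm:main}}
Take the diagonal circle action on $M=(S^2)^{k+1}$, so that $R=\Z[u]$ and every $w_i=u$. The only piece is $M$. The class $\alpha=ux_1x_2$ satisfies (0) and (1), but it is not in $A(M)$. A class $\beta\in A(M)$ of degree less than $\dim M-4$ involves only those $x_I$ with $|I|\le k-2$. So $\alpha\beta$ involves only those with $|I|\le k$, and $L_M(\alpha\beta)=0$. \qed

\section{The classes of degree at most $k$: Proof of Theorem~\ref{thm:low}}

A rank one isotropy submanifold $N$ has dimension at most $2k+2$, so only degrees $j\le k$ occur in the hypothesis. The space $V^0(N)$ consists of the constants, and is preserved by $\theta$. By Lemma~\ref{le:dual}, the hypothesis therefore implies that $\theta(V^j(N))=V^j(N')$ for all $j$.

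We prove that $\theta(A(M))=A(M')$ by induction on $\dim M$, by showing that $\theta$ matches the conditions of Theorem~\ref{thm:main}. Condition (0) refers only to the fixed point data. By Proposition~\ref{prop:morse}(c) and (e), conditions (1) and (2) on a piece $N$ refer in addition only to $A_\eff(N)$.

If $f$ is a weight, then $N$ has rank one. By Theorem~\ref{thm:main}(B), only $A_\eff(N)\otimes\Q=V^*(N)$ matters, and $\theta$ preserves it. If $f$ is a prime power, then $\dim N\le 2k<\dim M$; in particular, there are no such pieces when $\dim M=2$. The rank one isotropy submanifolds of $T_N\acts N$ are among those of $M$. So the inductive hypothesis applies to $T_N\acts N$, and gives $\theta(A_\eff(N))=A_\eff(N')$. This completes the induction.

The same proof works in even degrees alone. Indeed, Lemma~\ref{le:dual} pairs even degrees with even degrees. For an even class $\alpha$, condition (1) is empty, and only even classes $\beta$ contribute to (2).

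It remains to show that $j=k$ is needed. Let $Y\subset\CP^{k+1}$ be the Fermat cubic, and let $\sigma$ multiply the last coordinate by a primitive cube root of unity. By the Lefschetz hyperplane theorem and Poincar\'e duality, $H^*(Y;\Z)$ is torsion free and $\sigma^*$ is the identity outside degree $k$. It is not the identity in degree $k$, because $Y/\langle\sigma\rangle=\CP^k$ and $b_k(Y)>b_k(\CP^k)$.

Let the circle act on $M=Y\times S^2$ by rotating the sphere. Then $M$ has complexity $k$, its fixed set is $Y\sqcup Y$, and $A(M)=\{(a,b):a\equiv b\bmod u\}$. The automorphism $\theta=(\mathrm{id},\sigma^*)$ of the fixed point data is the identity in degrees less than $k$, but it does not preserve $A(M)$. \qed

\medskip

In dimension six, the even degrees already determine the manifold. We argue as in \cite{GKZ}.

\begin{Lemma}\label{le:diffeo}
Let $M$ and $M'$ be simply connected six-dimensional Hamiltonian $T$-spaces. If an isomorphism of fixed point data identifies the even parts of $A(M)$ and $A(M')$, then $M$ and $M'$ are diffeomorphic.
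\end{Lemma}

\begin{proof}
By Lemma~\ref{le:dim}(c) and Proposition~\ref{prop:morse}(b) and (c), both manifolds have torsion free cohomology, their Betti numbers agree, and $H^*(M;\Z)=A(M)/\Lambda A(M)$. So $\theta$ induces an isomorphism of the even cohomology rings. It preserves integration, by Theorem~\ref{thm:abbv}. It preserves the Chern classes, and hence $w_2$ and $p_1$.

By Jupp's theorem \cite{J}, a closed oriented simply connected smooth six-manifold with torsion free homology is determined up to diffeomorphism by $b_3$ and by $H^2$ together with its cubic form, the class $w_2$, and the linear form given by $p_1$.
\end{proof}

\section{The integral equivariant cohomology of complexity one spaces}

In complexity one, the fixed components are points and surfaces, so $A(M)=H_T^*(M;\Z)$. The fixed point data amount to a finite list of weights, genera, degrees and incidences.

Let $N$ be a four-dimensional piece. Its fixed surfaces are extrema of $\varphi|_N$. By Proposition~\ref{prop:morse}(d), each of them has its $H^1$ identified with $H^1(N;\Z)$. Write $w_p,w_p'$ for the weights of $N$ at an isolated fixed point $p$. For a fixed surface $\Sigma$, write $w_\Sigma$ and $e_\Sigma$ for its normal weight and its self-intersection in $N$.

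\begin{Corollary}\label{cor:one}
Let $M$ be a Hamiltonian $T$-space of complexity one. A class $\alpha\in H_T^*(M^T;\Z)$ extends to $H_T^*(M;\Z)$ if and only if, for every primitive weight $\lambda$ and every $\lambda$-piece $N$,
\begin{enumerate}
\item[(0)] the polynomials $\alpha_F^{[0]}$, for $F\subset N$, are congruent modulo $\lambda$;
\item[(1)] if $N$ contains two fixed surfaces $\Sigma$ and $\Sigma'$, then $\alpha_\Sigma^{[1]}\equiv\alpha_{\Sigma'}^{[1]}$ modulo $\lambda$;
\item[(2)] if $\dim N=4$, then
$$
\sum_{p\in N}\frac{\alpha_p}{w_pw'_p}+\sum_{\Sigma\subset N}\left(\frac{\int_\Sigma\alpha_\Sigma}{w_\Sigma}-\frac{e_\Sigma\,\alpha_\Sigma^{[0]}}{w_\Sigma^2}\right)\in R\otimes\Q;
$$
\item[(3)] if an isotropy submanifold in $N$ is a sphere with poles $p,p'$ and weight $\pm\ell\lambda$, where $\ell\geq2$, then $\alpha_p\equiv\alpha_{p'}$ modulo $\ell$.
\end{enumerate}
\end{Corollary}

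\begin{proof}
Items (0)--(2) are the conditions of Theorem~\ref{thm:main} for $f=\lambda$. Indeed, $\dim N\le4$, and the displayed sum is $L_N(\alpha)$ by \eqref{eq:euler}. If $N$ has at most one fixed surface, then $H^1(N;\Z)\to H^1(N^T;\Z)$ is onto, so condition (1) of the theorem is empty.

If $f$ is a prime power, then an $f$-piece is two-dimensional, so it is a sphere whose weight is divisible by $f$. Conversely, a sphere as in (3) lies in an $f$-piece for every prime power $f$ dividing $\ell$, and equals that piece for dimension reasons. On such a piece only condition (0) of the theorem is non-empty. These congruences together are (3).
\end{proof}

\begin{Remark}
No congruence is imposed on $\alpha^{[2]}$, since two fixed surfaces in a piece can have different areas. Condition (C)(1) of \cite[Corollary 6.3]{HK1} should be read with the same restriction.
\end{Remark}

\begin{Corollary}\label{cor:data}
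Let $M$ and $M'$ be complexity one spaces with isomorphic fixed point data. There is an isomorphism of $R$-algebras $H_T^*(M;\Z)\cong H_T^*(M';\Z)$ that preserves equivariant Chern classes. If the spaces are simply connected and six-dimensional, then they are diffeomorphic.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:low} and Lemma~\ref{le:diffeo}, it is enough to adjust the given isomorphism $\theta$ so that it preserves $V^1(N)$ for each four-dimensional $N$ of rank one. We may assume that some fixed surface has positive genus. By Lemma~\ref{le:dim}(b) and Proposition~\ref{prop:morse}(d), restriction $H^1(M;\Z)\to H^1(\Sigma;\Z)$ is an isomorphism for every fixed surface $\Sigma$. It follows that $V^1(N)$ is the restriction of $H^1(M;\Q)$ to $N^T$.

We claim that the form $(a,b)\mapsto\int_\Sigma ab$ on $H^1(M;\Z)$ does not depend on $\Sigma$. If $\Sigma$ is not the minimum of $\varphi$, then it has a negative weight $\lambda$, which is primitive. It is the maximum of a four-dimensional $\lambda$-piece $N$. The minimum $\Sigma_0$ of $N$ has the same first Betti number as $\Sigma$, so it is a surface. Its normal weight in $N$ is primitive and positive, so it is $-\lambda$. By Theorem~\ref{thm:abbv},
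$$0=\lambda\,L_N(ab)=\int_\Sigma ab-\int_{\Sigma_0}ab.$$
Repeating this step, we reach the minimum of $\varphi$ on $M$. This proves the claim.

Use $\theta$ on one fixed surface to identify $H^1(M;\Z)$ with $H^1(M';\Z)$. Redefine $\theta$ on $H^1$ of every other fixed surface by means of this identification. By the claim, the new maps are again ring isomorphisms, and they preserve each $V^1(N)$.
\end{proof}

\section{Generic symplectic forms: Proof of Theorem~\ref{thm:six}}

Let $N$ have rank one, and let $\omega_N$ be an invariant symplectic form on $N$ with a momentum map for $T_N$. It gives a tuple $\widehat\omega_N\in V^2(N)\otimes\R$. We can always choose $\omega_N$ to be generic. Indeed, $H^2_{T_N}(N;\R)\to H^2(N;\R)$ is onto, so every class close to $[\omega|_N]$ contains such a form.

\begin{Lemma}\label{le:generic}
Suppose that $\omega_N$ is generic. If a rational subspace $W\subset V^2(N)$ contains $\Lambda_N$, and $\widehat\omega_N\in W\otimes\R$, then $W=V^2(N)$.
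\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:morse}, $V^2(N)/(\Lambda_N\otimes\Q)=H^2(N;\Q)$. So a rational linear form that vanishes on $W$ is evaluation on a class $Z\in H_2(N;\Q)$. Its value at $\widehat\omega_N$ is the area of $Z$. This value is zero, so $Z=0$.
\end{proof}

\begin{Corollary}\label{cor:two}
Let $M$ have complexity two, and choose a generic form $\omega_N$ on each six-dimensional piece. Then Theorem~\ref{thm:main}\textup{(A)} remains true when condition \textup{(2)} is replaced by the following:
\begin{itemize}
\item if $\dim N=4$, then $L_N(\alpha)\in R$;
\item if $\dim N=6$, then $L_N(\alpha\beta)\in R\otimes\R$ for $\beta=1$, for $\beta\in H^1(N;\Z)$, and for $\beta=\widehat\omega_N$.
\end{itemize}
\end{Corollary}

\begin{proof}
These conditions are necessary by Theorem~\ref{thm:abbv}. Suppose that they hold. A six-dimensional piece $N$ is a $\lambda$-piece for a weight $\lambda$. By Theorem~\ref{thm:main}(B) and Proposition~\ref{prop:morse}(e), we need only show that the $\Q$-linear map
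$$
V^2(N)\to (R\otimes\Q)[\lambda^{-1}]\big/(R\otimes\Q),\qquad\beta\mapsto L_N(\alpha\beta),
$$
is zero. Its kernel contains $\Lambda_N$ because $L_N(\alpha)$ is a polynomial. The real span of the kernel is the kernel of the map tensored with $\R$, so it contains $\widehat\omega_N$. Now apply Lemma~\ref{le:generic}.
\end{proof}

\begin{Corollary}\label{cor:three}
Let $M$ and $M'$ have complexity at most three and satisfy $(*)$. Suppose that $\omega|_N$ is generic for every rank one isotropy submanifold $N\subset M$ of dimension at least six. Then every isomorphism of fixed point data that preserves $\widehat\omega$ identifies the even parts of $A(M)$ and $A(M')$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:low}, it is enough to show that $\theta(V^2(N))=V^2(N')$ for each such $N$. Subtract from $\Phi$ its value at one fixed component of $N$, and subtract the same constant on $N'$. This gives momentum maps for $T_N$ with $\theta(\widehat\omega_N)=\widehat\omega_{N'}$. Intersections of rational subspaces commute with tensoring by $\R$. So Lemma~\ref{le:generic} applies to $W=V^2(N)\cap\theta^{-1}(V^2(N'))$, and gives $\theta(V^2(N))\subset V^2(N')$. The two sides have equal dimension by Proposition~\ref{prop:morse}(b).
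\end{proof}

\subsection*{Proof of Theorem~\ref{thm:six}}
For Part (A), apply Corollary~\ref{cor:two} with $R=\Z[u]$. The prime power pieces have dimension at most four, and the only $u$-piece is $M$.

If $\deg\alpha\le1$, conditions (0) and (1) for $f=u$ say that $\alpha$ is the restriction of a class on $M$, and then (2) holds automatically. If $\deg\alpha\ge2$, conditions (0) and (1) for $f=u$ are empty. In that case, $L_M(\alpha\beta)$ is automatically a polynomial unless $\deg\alpha+\deg\beta$ is $2$ or $4$. In those degrees it is a polynomial only if it vanishes. This gives the stated list.

Part (B) follows from Corollary~\ref{cor:three} and Lemma~\ref{le:diffeo}. \qed

\appendix

\section{Examples}

The first three examples use the notation of \S\ref{spheres}. In each, the basis given there shows that $\alpha\notin A(M)$.

\begin{noTitle}
{\bf Prime powers are needed.}
Let the circle act on $S^2\times S^2$ with weights $u$ and $4u$. The class $\alpha=2ux_2$ satisfies the conditions of Theorem~\ref{thm:main} for $f=u$ and for $f=2$. It fails only for $f=4$.
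\end{noTitle}

\begin{noTitle}
{\bf Pieces outside the one-skeleton are needed.}
Let $a,b$ be a basis of $\Lambda=\Z^2$, and let $T^2$ act on $(S^2)^4$ with weights $2a,2b,a,b$. The complexity is two. The class $\alpha=2ab\,x_1x_2$ extends integrally over every $a$-piece and every $b$-piece. On a $2$-piece $N$, however, $L_N(\alpha)=\frac12$. Compare the examples in \cite{Z}.
\end{noTitle}

\begin{noTitle}
{\bf Genericity is needed.}
Take the diagonal circle action on $(S^2)^3$, with three spheres of equal area. The class $\alpha=u(x_1-x_2)(1-x_3)$ takes the values $u$ and $-u$ at two fixed points with the same weights and the same momentum, and vanishes elsewhere. So it satisfies all the equations in Theorem~\ref{thm:six}(A).
\end{noTitle}

\begin{noTitle}
{\bf The algebra does not determine the action.}
In dimension four, the integral equivariant cohomology algebra determines a Hamiltonian circle action up to equivariant diffeomorphism \cite{HKT}. Corollary~\ref{cor:data} shows that this fails for complexity one spaces of dimension six.

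Let $\Delta=[-3,3]\times[-2,2]$. Let $\Gamma\subset\Delta$ be the boundary of $[-1,1]^2$ together with the four diagonal segments from $(\pm1,\pm1)$ to $(\pm2,\pm2)$. Let $\Sigma$ be a surface of genus one. For each continuous map $g\colon\Gamma\to\Sigma$, Karshon and Tolman construct a complexity one space $M_g$ with $M_g/T\cong\Delta\times\Sigma$ \cite[Proposition 1.2, Theorem 1 and Example 1.11]{KT}. The closure of the set of non-free orbits over the interior of $\Delta$ is the graph of a map homotopic to $g$. Neither the isotropy representations along this graph nor the Duistermaat--Heckman function depends on $g$.

The isolated fixed points lie over the eight vertices of $\Gamma$. The fixed surfaces lie over the corners of $\Delta$, and the degrees of their weight bundles are determined by the slopes of the Duistermaat--Heckman function there. All non-zero weights belong to $\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. So the proper non-fixed isotropy submanifolds are the spheres over the edges of $\Gamma$ and the preimages of the sides of $\Delta$. Thus all the $M_g$ have isomorphic fixed point data, and hence isomorphic algebras $H_T^*(M_g;\Z)$.

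On the other hand, the first homology of the set of non-free orbits in the interior of $M_g/T$ maps onto $g_*H_1(\Gamma;\Z)\subset H_1(M_g/T;\Z)=\Z^2$. The divisibility of a generator of this subgroup is an invariant of equivariant homeomorphism, and it can be any positive integer. So infinitely many of the $M_g$ are pairwise not equivariantly homeomorphic.
\end{noTitle}

\end{document}
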